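\documentclass{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bT}{\mathbb T}
\newcommand{\m}{\mathfrak m}
\newcommand{\ISS}{\operatorname{ISS}}
\newcommand{\len}{\ell}
\newcommand{\cZ}{\textup{(Z)}}
\newcommand{\cM}{\textup{(M)}}
\newcommand{\cJ}{\textup{(J)}}

\begin{document}

\title{Faithful semirings, iterated-sums signatures and Chen's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
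\maketitle

\begin{abstract}
  We characterize the commutative semirings over which the iterated-sums
  signature determines a time series up to insertion of zeros.
  Diehl, Ebrahimi-Fard and Tapia proved that multiplicative cancellation is
  sufficient and asked whether it is necessary. It is not.
  The exact criterion consists of three elementary conditions, and it is the
  same in every dimension and for arrays with any number of parameters.
  When it holds, words of weight at most $n+1$ separate the series with at most
  $n$ non-zero entries, and this bound is sharp.
  We also show that the signatures embed in a group, so that Chen's identity can
  be solved for either factor, if and only if $a+c=b+c$ and $ac=bc$ together
  imply $a=b$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The \emph{iterated-sums signature} of a time series $z=(z_1,\dots,z_n)$ is, in
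dimension one, the collection $\ISS(z)$ of all the sums
\[
  \sum_{j_1<\dots<j_k} z_{j_1}^{\alpha_1}\cdots z_{j_k}^{\alpha_k},
  \qquad k\ge0,\quad \alpha_1,\dots,\alpha_k\ge1 .
\]
Diehl, Ebrahimi-Fard and Tapia introduced it over fields in \cite{DET2020} and
over an arbitrary commutative semiring $\bS$ in \cite{DET2022}.
Inserting zeros into $z$ changes none of these sums. We call $\bS$
\emph{faithful} if no other information is lost, that is, if $\ISS(z)$ always
determines the list of non-zero entries of $z$.

The uniqueness theorem of \cite[Section~3.1]{DET2022} gives the implications
\begin{equation}
  \label{eq:known}
  \text{cancellation property}\ \Longrightarrow\ \text{faithful}
  \ \Longrightarrow\ \text{no zero divisors}.
\end{equation}
Here the \emph{cancellation property} says that $ac=bc$ and $c\ne0$ imply $a=b$.
The outer conditions are equivalent for rings but not for semirings, and
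\cite{DET2022} leaves open whether every faithful semiring has the cancellation
property.
\begin{quote}
  \emph{Our goal is to replace \eqref{eq:known} by a condition that is both
  necessary and sufficient.}
\end{quote}

The answer involves three conditions on elements $a,b,c\in\bS$: absence of zero
divisors, a weak multiplicative cancellation law, and a joint cancellation law
for the two operations.
\begin{itemize}[leftmargin=.6in]
  \item[\cZ] If $ab=0$, then $a=0$ or $b=0$.
  \item[\cM] If $a^2b=ab^2$ and $a,b\ne0$, then $a=b$.
  \item[\cJ] If $a+c=b+c$ and $ac=bc$, then $a=b$.
\end{itemize}
We prove the following.
\begin{enumerate}
  \item \textbf{Uniqueness.}
  A semiring is faithful if and only if it satisfies \cZ, \cM{} and \cJ{}
  (Theorem~\ref{thm:main}). If faithfulness fails, then it already fails for
  one-dimensional series of length at most two. If it holds, then the signature
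  truncated at weight $n+1$ separates the series of length at most $n$, up to
  zeros. The same three conditions are necessary and sufficient for images and
  for arrays with more parameters (Theorem~\ref{thm:arrays}).

  \item \textbf{Inversion of Chen's identity.}
  Chen's identity computes the signature of a concatenation from the signatures
  of its two pieces. Another open question in \cite{DET2022} is whether it can
  be used in the opposite direction, possibly after passing to a larger object.
  We show that the monoid of signatures embeds in a group exactly when \cJ{}
  holds (Theorem~\ref{thm:chen}). When \cJ{} fails, the signatures of the whole
  and of one piece do not in general determine that of the other piece.
\end{enumerate}

Two examples give a first impression. The first one shows that faithful
semirings need not have the cancellation property. It also shows that no
condition on multiplication alone can characterize them.

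\begin{example}
  \label{ex:twoOrders}
  Consider the totally ordered commutative monoid
  \[
    H=\{1<\alpha<\alpha^2<\dots<\beta<\beta^2<\cdots\},\qquad \alpha\beta=\beta .
  \]
  Multiplication is monotone. Taking $\min$, respectively $\max$, as addition
  and adjoining a zero, we get semirings $\bS_{\min}$ and $\bS_{\max}$ with the
  same multiplication. Both satisfy \cZ, and neither has the cancellation
  property. Both satisfy \cM: if $a^2b=ab^2$ in $H$, then $a$ and $b$ have the
  same exponent of $\beta$, and if this is $0$ they have the same exponent of
  $\alpha$.

  Over $\bS_{\max}$ the series $(\beta,1)$ and $(\beta,\alpha)$ have the same
  signature, so $\bS_{\max}$ is not faithful. On the other hand,
  \[
    \alpha^k\mapsto(k,0),\qquad \beta^k\mapsto(+\infty,k)\quad(k\ge1),\qquad
    0\mapsto(+\infty,+\infty)
  \]
  embeds $\bS_{\min}$ in the square of the tropical semiring
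  $(\R\cup\{+\infty\},\min,+)$. The tropical semiring satisfies \cJ, and \cJ{}
  passes to products and subsemirings. By Theorem~\ref{thm:main}, $\bS_{\min}$
  is faithful.
\end{example}

The second one shows how \cJ{} and \cM{} take over the roles of subtraction and
division.

\begin{example}
  \label{ex:lengthTwo}
  Let $(a,b)$ and $(a',b')$ have non-zero entries and the same signature. Then
  $a+b=a'+b'$, $ab=a'b'$ and $c\coloneqq a^2b=a'^2b'$, whence $aa'b=c=aa'b'$.
  Multiplying the first equation by $aa'$ gives
  \[
    a^2a'+c=aa'^2+c .
  \]
  Also $ca'=a(aa'b)=ca$, so $(a^2a')c=(aa'^2)c$. Now \cJ{} gives
  $a^2a'=aa'^2$, and \cM{} gives $a=a'$.
\end{example}

For longer series we localize. Under \cJ, any two distinct elements stay
distinct in some semiring in which every element can be either divided by or
subtracted. There we compare two series one entry at a time.

Section~\ref{sec:faithful} states the main theorem and proves necessity of the
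three conditions. Section~\ref{sec:local} constructs the localizations, and
Section~\ref{sec:recover} uses them to prove sufficiency. Chen's identity is the
subject of Section~\ref{sec:chen}, and arrays are treated in
Section~\ref{sec:arrays}. Section~\ref{sec:concl} lists some remaining
questions. Appendix~\ref{sec:appendix} records two routine constructions.

\medskip
\textbf{Related works}

The closest earlier result is \eqref{eq:known}, and we know of no later work
that narrows the gap in it. We borrow from its proof the idea of finding an
entry by comparing a word with the same word in which one exponent is raised,
as well as the use of series of length two as obstructions. Diehl and Schmitz
\cite{DS2022} define the two-parameter signature and prove its completeness over
integral domains. Truncated signatures over fields are studied in
\cite{BP2023}, and signatures over semirings are applied to classification in
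\cite{DK2023}. For iterated integrals, the corresponding uniqueness theorems are
those of Chen \cite{Chen1958} and of Hambly and Lyons \cite{HL2010}. Separation
of orbits by symmetric, rather than quasisymmetric, tropical polynomials is
considered in \cite{CK2016,Derksen2025,Kubo2026}.

Some of the algebra has classical antecedents. For lattices, \cJ{} is the
familiar criterion for distributivity \cite{Birkhoff}. Condition \cM{}
strengthens the separativity of Hewitt and Zuckerman \cite{HZ1956}. Semirings
made up of a ring and a semifield, which are close to the local models used
below, were studied by Vechtomov and Lukin \cite{VL2008}, and subdirect products
of rings and distributive lattices by Bandelt and Petrich \cite{BP1982}. Our
construction of the local models adapts localization at a minimal prime from
commutative algebra.

\section{Iterated-sums signatures and faithful semirings}
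\label{sec:faithful}

All semirings of coefficients are commutative, have an absorbing zero and have a
multiplicative identity $1\ne0$. Morphisms preserve $0$ and $1$. We write the
operations as ordinary sum and product, and refer to \cite{Golan} for
background. An \textbf{ideal} is a subset that contains $0$ and is closed under
addition and under multiplication by arbitrary elements.

Fix $d\ge1$. A \textbf{time series} is a finite, possibly empty, sequence
$z=(z_1,\dots,z_n)$ of vectors $z_j=(z_j^{(1)},\dots,z_j^{(d)})\in\bS^d$.
Padding with zeros gives the infinite, eventually zero series used in
\cite{DET2022}. The \textbf{compression} $\check z$ is obtained by deleting the
zero vectors. Concatenation of series is written as juxtaposition.

A \textbf{letter} is a non-constant monomial $x$ in commuting variables
$X_1,\dots,X_d$, and $x(c)$ is its value at $c\in\bS^d$. A \textbf{word}
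$w=[x_1]\cdots[x_k]$ has \textbf{length} $\len(w)=k$ and \textbf{weight}
$|w|=\sum_i\deg x_i$. The \textbf{signature} of $z$ is the formal series
\begin{equation}
  \label{eq:iss}
  \ISS(z)=\sum_w M_w(z)\,w,\qquad
  M_w(z)=\sum_{1\le j_1<\dots<j_k\le n}x_1(z_{j_1})\cdots x_k(z_{j_k}).
\end{equation}
The empty word has coefficient $1$, and words of length greater than $n$ have
coefficient $0$. We have $\ISS(z)=\ISS(\check z)$, and each $M_w$ commutes with
semiring morphisms. Splitting the range of summation gives
\textbf{Chen's identity} \cite[Section~2]{DET2022},
\begin{equation}
  \label{eq:chen}
  \ISS(yz)=\ISS(y)\ISS(z),
\end{equation}
where words multiply by concatenation. In particular, for a vector $c$, a series
$y$, a letter $x$ and a word $w$,
\begin{equation}
  \label{eq:rec}
  M_{[x]w}(cy)=x(c)\,M_w(y)+M_{[x]w}(y).
\end{equation}

\begin{definition}
  A semiring $\bS$ is \textbf{faithful in dimension $d$} if $\ISS(z)=\ISS(z')$
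  implies $\check z=\check z'$ for all time series $z,z'$ in $\bS^d$.

  A word $w$ is \textbf{linear} if $|w|=\len(w)$, and \textbf{almost linear} if
  $|w|\le\len(w)+1$. We write $W$ for the set of almost linear words.
\end{definition}

\begin{theorem}
  \label{thm:main}
  For a commutative semiring $\bS$ the following are equivalent.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item $\bS$ is faithful in every dimension.
    \item $\bS$ is faithful in some dimension.
    \item One-dimensional time series of length at most two with the same
      signature have the same compression.
    \item $\bS$ satisfies \cZ, \cM{} and \cJ.
    \item Let $d,n\ge1$ and let $z,z'$ be time series in $\bS^d$ with at most
      $n$ non-zero entries each. If $M_w(z)=M_w(z')$ for all almost linear words
      $w$ of length at most $n$, then $\check z=\check z'$.
  \end{enumerate}
\end{theorem}

\begin{remark}
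  The cancellation property implies \cZ, \cM{} and \cJ, so the theorem contains
  \eqref{eq:known}. The words in (v) have weight at most $n+1$, and for $d=1$
  there are $n(n+3)/2$ non-empty ones.

  The argument in \cite{DET2022} reads the entries off the longest words with
  non-zero coefficient. This is possible only under the cancellation property:
  if $ac=bc$, then $(a,c)$ and $(b,c)$ agree on all words of length two. We
  therefore have to use shorter words, whose coefficients have several summands.
\end{remark}

\begin{example}
  Taking $b=1$ in \cM, we see that $0$ and $1$ are the only solutions of $a^2=a$
  in a faithful semiring. This excludes the completed max-plus semiring and all
  bounded distributive lattices with more than two elements, such as the
  bottleneck semiring. In a finite faithful semiring every non-zero element is
  invertible, since it has a non-zero idempotent power.

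  The semiring of ideals of a commutative ring $R$ is faithful only if it has
  the cancellation property. Indeed, \cZ{} forces $R$ to be a domain. If $ac=bc$
  for ideals $a,b,c$ and $0\ne r\in c$, then \cJ{} applied to $ra,rb,c$ gives
  $ra=rb$, and so $a=b$.
\end{example}

The next example shows that the theorem cannot be proved by embedding $\bS$ in a
product of semirings with the cancellation property and applying
\eqref{eq:known} in each factor.

\begin{example}
  \label{ex:noEmbedding}
  Let $\mathbb K$ consist of $0$ and the terms $kt^n$ with integers $k\ge1$,
  $n\ge0$. Multiply as usual, and replace each sum by its term of lowest degree.
  This semiring has the cancellation property, and taking the lowest term is a
  morphism $\operatorname{low}\colon\N[t]\to\mathbb K$. Let $\bS$ be the image of
  \[
    \N[t]\to\Z[\varepsilon]/(\varepsilon^2)\times\mathbb K,\qquad
    f\mapsto(f(\varepsilon),\operatorname{low}f).
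  \]
  Both factors satisfy \cJ, hence so does $\bS$. Non-zero elements of $\bS$ have
  non-zero second coordinate, which gives \cZ. If $a^2b=ab^2$ with $a,b\ne0$,
  then $a$ and $b$ have the same second coordinate $kt^n$. For $n\ge1$ both
  first coordinates are $k\varepsilon^n$. For $n=0$ the first coordinates are
  not zero divisors, so they can be cancelled and are again equal. Thus \cM{}
  holds and $\bS$ is faithful.

  The element $\tau=(\varepsilon,t)$ satisfies $1+\tau\ne1$ and
  $(1+\tau)\tau=\tau$. Any morphism $\psi$ from $\bS$ to a semiring with the
  cancellation property has $\psi(1+\tau)=1$, whether or not $\psi(\tau)=0$. So
  $\bS$ embeds in no product of such semirings.
\end{example}

Necessity of the three conditions comes from the following coincidences.

\begin{lemma}
  \label{lem:collisions}
  Let $d=1$ and $a,b,c\in\bS$.
  \begin{enumerate}
    \item If $a^2b=ab^2$, then $\ISS(a,b)=\ISS(b,a)$.
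    \item If $a^2=0$, then $\ISS(a,a)=\ISS(a+a)$.
    \item If $u\coloneqq a+c=b+c$ and $ac=bc$, then $\ISS(u,a)=\ISS(u,b)$ and
      $\ISS(a,u)=\ISS(b,u)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The signature of $(e,f)$ is given by the values $e^k+f^k$ and $e^jf^k$ for
  $j,k\ge1$. In the first case $a^jb^k$ depends only on $j+k$. In the second
  case $[X_1]$ has coefficient $a+a$ on both sides, and all other non-empty
  words have coefficient $0$.

  In the third case $ua=(b+c)a=(a+c)b=ub$. By induction $ua^k=ub^k$ and
  $ca^k=cb^k$ for all $k\ge0$. This settles the words of length two. For
  $k\ge1$ it also gives
  \[
    a^k+ca^{k-1}=ua^{k-1}=ub^{k-1}=b^k+cb^{k-1}=b^k+ca^{k-1}.
  \]
  The term $ca^{k-1}$ occurs in the expansion of $u^k=(a+c)^k$. Adding the other
  terms of this expansion to both sides yields $a^k+u^k=b^k+u^k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, first part]
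  The implications (v)$\Rightarrow$(i)$\Rightarrow$(ii) are clear. For
  (ii)$\Rightarrow$(iii), embed $\bS$ in $\bS^d$ by $a\mapsto(a,0,\dots,0)$.
  Words involving a variable other than $X_1$ then have coefficient $0$.

  Assume (iii). Parts 1 and 3 of Lemma~\ref{lem:collisions} give \cM{} and \cJ.
  Suppose that $ab=0$ with $a,b\ne0$. Then $a=b$ by \cM, so $a^2=0$. By part 2,
  $(a,a)$ and $(a+a)$ have the same signature, although their compressions have
  different lengths. Hence \cZ{} holds, and (iv) is proved.

  The remaining implication (iv)$\Rightarrow$(v) is proved in
  Section~\ref{sec:recover}.
\end{proof}

\section{Strongly local semirings}
\label{sec:local}

A \textbf{unit} is an element with a multiplicative inverse.

\begin{definition}
  A semiring $\bT$ is \textbf{strongly local} if its set $\m$ of non-units is a
  group under addition.
\end{definition}

Local rings and semifields are examples. We use three facts about a strongly
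local semiring without further comment. The set $\m$ is an ideal. A common
summand that lies in $\m$ can be cancelled from an equation. Finally, if $u$ is
a unit and $p\in\m$, then $u+p$ is a unit, since otherwise
$u=(u+p)+(-p)\in\m$.

\begin{proposition}[Separation]
  \label{prop:separation}
  Let $\bS$ satisfy \cJ, let $a\ne b$ in $\bS$, and consider the ideal
  \[
    I=\{c\in\bS: ca=cb\}.
  \]
  Let $g\in\bS$ have no power in $I$. Then there is a morphism $\phi$ from $\bS$
  to a strongly local semiring $\bT$ such that
  \begin{enumerate}
    \item $\phi(a)\ne\phi(b)$, and $\phi(g)$ is a unit;
    \item if $I$ has the property that $c^2\in I$ implies $c\in I$, then
      $p\,\phi(a)=p\,\phi(b)$ for all $p\in\m$.
  \end{enumerate}
\end{proposition}
\begin{proof}
  \emph{Step 1: the elements to be inverted.}
  By Zorn's lemma there is a maximal multiplicatively closed set $U$ that
  contains $1$ and $g$ and is disjoint from $I$. Put
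  \[
    \tilde I=\{c\in\bS: tc\in I\text{ for some }t\in U\},\qquad P=\bS\setminus U .
  \]
  Then $\tilde I$ is an ideal disjoint from $U$, and $tc\in\tilde I$ with
  $t\in U$ implies $c\in\tilde I$. If $p\in P$, then by maximality the set
  $\{tp^k:t\in U,\ k\ge0\}$ meets $I$, so $p$ has a power in $\tilde I$. No
  element of $U$ has a power in $\tilde I$. Thus $P$ consists exactly of the
  elements with a power in $\tilde I$, and the binomial theorem shows that $P$
  is an ideal.

  \emph{Step 2: if $ca+q=cb+q$ with $c\in\bS$ and $q\in P$, then $c\in\tilde I$.}
  Let $j\ge0$ be minimal with $cq^j\in\tilde I$, and suppose that $j\ge1$.
  Choose $t\in U$ with $tcq^j\in I$ and put
  \[
    a_1=tcq^{j-1}a,\qquad b_1=tcq^{j-1}b,\qquad c_1=tq^j .
  \]
  Multiplying the hypothesis by $tq^{j-1}$ gives $a_1+c_1=b_1+c_1$, and
  $tcq^j\in I$ gives $a_1c_1=b_1c_1$. By \cJ{} we have $a_1=b_1$. So
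  $cq^{j-1}\in\tilde I$, contradicting minimality. Hence $j=0$.

  \emph{Step 3: there are no $s\in U$ and $p,p',q\in P$ with}
  \begin{equation}
    \label{eq:forbidden}
    (s+p)a+p'b+q=(s+p)b+p'a+q .
  \end{equation}
  Suppose there are. Since $1\notin\tilde I$, while $p$ and $p'$ have powers in
  $\tilde I$, we can choose $c=p^ip'^j\notin\tilde I$ with $i,j\ge0$ and $i+j$
  maximal. Then $tcp,\,tcp'\in I$ for some $t\in U$, and therefore
  \[
    q'\coloneqq tc(pa+p'b+q)=tc(pb+p'a+q)\in P .
  \]
  Multiplying \eqref{eq:forbidden} by $tc$ gives $stc\,a+q'=stc\,b+q'$. By
  Step~2, $stc\in\tilde I$. So $c\in\tilde I$, a contradiction.

  \emph{Step 4: construction of $\bT$.}
  Let $\bS'$ be the semiring of formal differences $e-p$ with $e\in\bS$ and
  $p\in P$, in which
  \[
    e-p=e'-p'\iff e+p'+q=e'+p+q\ \text{ for some }q\in P;
  \]
  see Appendix~\ref{sec:appendix}. It is the union of the two sets
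  \[
    N=\{p-p':p,p'\in P\},\qquad V=\{(s+p)-p':s\in U,\ p,p'\in P\}.
  \]
  The set $N$ is an ideal and an additive group. Hence $V=U+N$ is
  multiplicatively closed, contains $1$, and satisfies $V+N\subseteq V$. Let
  $\bT=V^{-1}\bS'$, and let $\phi\colon\bS\to\bT$ be the natural map.

  If $\phi(a)=\phi(b)$, then $va=vb$ in $\bS'$ for some $v=(s+p)-p'\in V$. This
  is a relation \eqref{eq:forbidden}, which is impossible. So
  $\phi(a)\ne\phi(b)$. In particular $0\notin V$, and it follows that
  $V\cap N=\emptyset$.

  A fraction with numerator in $V$ is a unit; this applies to $\phi(g)$. If a
  fraction $n/v$ with $n\in N$ had an inverse $e/v'$, then $v''ne=v''vv'$ for
  some $v''\in V$, and this element would lie in $V\cap N$. So the non-units of
  $\bT$ are the fractions with numerator in $N$, and they form an additive
  group. This proves part 1.

  Assume now the hypothesis of part 2, and let $p\in P$. Some $tp^k$ with
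  $t\in U$ lies in $I$. Then $(tp)^{2^j}\in I$ for large $j$, so $tp\in I$.
  Hence $\phi(p)\phi(a)=\phi(p)\phi(b)$. Since additive inverses are unique, the
  same holds with $-\phi(p)$ in place of $\phi(p)$. Every element of $\m$ is a
  multiple of some $\phi(p)-\phi(p')$ with $p,p'\in P$, so part 2 follows.
\end{proof}

\begin{corollary}
  \label{cor:subdirect}
  A semiring satisfies \cJ{} if and only if it embeds in a product of strongly
  local semirings.
\end{corollary}
\begin{proof}
  A strongly local semiring satisfies \cJ, because $c$ is either a unit or has
  an additive inverse. The condition passes to products and subsemirings.
  Conversely, apply Proposition~\ref{prop:separation} with $g=1$ to every pair
  $a\ne b$.
\end{proof}

\begin{corollary}
  \label{cor:units}
  Let $\bS$ satisfy \cZ, \cM{} and \cJ, and let $a,b\in\bS$ be distinct and
  non-zero. Then there is a morphism $\phi$ to a strongly local semiring such
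  that $\phi(a)$ and $\phi(b)$ are distinct units and $p\,\phi(a)=p\,\phi(b)$
  for all $p\in\m$.
\end{corollary}
\begin{proof}
  Let $I$ be as in Proposition~\ref{prop:separation}, and suppose that
  $c^2\in I$. Then $e=ca$ and $f=cb$ satisfy $e^2=ef=f^2$. If one of $e,f$ is
  zero, then so is the other by \cZ. Otherwise $e^2f=ef^2$ gives $e=f$ by \cM.
  In both cases $c\in I$.

  By \cM{} we have $ab\notin I$. By what we just showed, no power of $ab$ lies
  in $I$. Now apply Proposition~\ref{prop:separation} with $g=ab$.
\end{proof}

\section{Recovering a time series from almost linear words}
\label{sec:recover}

In the next three lemmas, $\bT$ is strongly local and all series take values in
$\bT^d$. A vector is \textbf{small} if all its coordinates lie in $\m$, and
\textbf{large} otherwise. Let $r(z)$ be the number of large entries of $z$. If
$c$ is small, then $x(c)\in\m$ for every letter $x$.

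\begin{lemma}
  \label{lem:rank}
  If $\len(w)>r(z)$, then $M_w(z)\in\m$. There is a linear word $v$ of length
  $r(z)$ for which $M_v(z)$ is a unit.
\end{lemma}
\begin{proof}
  In the first case every summand in \eqref{eq:iss} involves a small entry. For
  the second claim, choose a unit coordinate in each large entry, and let $v$
  list the corresponding variables in order. The summand of $M_v(z)$ at the
  large positions is a unit. All other summands involve a small entry.
\end{proof}

We want to remove a common first entry from two series. Not all terms in
\eqref{eq:rec} can be subtracted, so we work with a relation weaker than
equality of coefficients.

\begin{definition}
  We write $z\approx z'$ if $r(z)=r(z')$ and
  \begin{enumerate}[label=(\alph*)]
    \item $p\,M_w(z)=p\,M_w(z')$ for all $p\in\m$ and all $w\in W$,
    \item $M_w(z)=M_w(z')$ for all $w\in W$ with $\len(w)\ge r(z)$.
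  \end{enumerate}
\end{definition}

If $M_w(z)=M_w(z')$ for all $w\in W$, then $r(z)=r(z')$ by
Lemma~\ref{lem:rank}, and so $z\approx z'$. Note that $W$ is closed under
deleting the first letter and under prefixing a letter of degree one.

\begin{lemma}[Removing an entry]
  \label{lem:remove}
  Let $c\in\bT^d$. If $cy\approx cy'$, then $y\approx y'$.
\end{lemma}
\begin{proof}
  Clearly $r\coloneqq r(y)=r(y')$. We prove (a) by induction on the length of
  the word, the empty word being trivial. For $[x]w\in W$ and $p\in\m$, the
  hypothesis and \eqref{eq:rec} give
  \[
    p\,x(c)M_w(y)+p\,M_{[x]w}(y)=p\,x(c)M_w(y')+p\,M_{[x]w}(y').
  \]
  The first summands on the two sides lie in $\m$ and are equal by induction.
  Cancelling them proves (a).

  For (b) we use that
  \begin{equation}
    \label{eq:compare}
    x(c)M_w(y)+M_{[x]w}(y)=x(c)M_w(y')+M_{[x]w}(y')
  \end{equation}
  whenever $[x]w\in W$ has length at least $r(cy)$.

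  Suppose that $c$ is small, so that $r(cy)=r$. Since $x(c)\in\m$, the first
  summands in \eqref{eq:compare} lie in $\m$, and they are equal by (a).
  Cancelling them proves (b) for non-empty words. For the empty word there is
  nothing to prove.

  Suppose that $c$ is large, so that $r(cy)=r+1$. Choose $x=X_i$ such that
  $x(c)$ is a unit. We use descending induction on $\len(w)$; for long words
  both coefficients in (b) vanish. Let $w\in W$ with $\len(w)\ge r$. The second
  summands in \eqref{eq:compare} are equal by induction, and they lie in $\m$ by
  Lemma~\ref{lem:rank}. Cancelling them and dividing by $x(c)$ gives
  $M_w(y)=M_w(y')$.
\end{proof}

\begin{lemma}[Comparing first entries]
  \label{lem:first}
  Let $c,c'\in\bT^d$ and $cy\approx c'y'$. Suppose that $a=c^{(i)}$ and
  $b=c'^{(i)}$ are units and that $pa=pb$ for all $p\in\m$. Then $a=b$.
\end{lemma}
\begin{proof}
  Both $c$ and $c'$ are large, so $r\coloneqq r(y)=r(y')$ and $r(cy)=r+1$. We
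  first show that
  \begin{equation}
    \label{eq:long}
    M_w(y)=M_w(y')\in\m\qquad\text{for all $w\in W$ with $\len(w)>r$.}
  \end{equation}
  Both coefficients lie in $\m$ by Lemma~\ref{lem:rank}, and we prove equality
  by descending induction on $\len(w)$. By (b) and \eqref{eq:rec},
  \[
    a\,M_w(y)+M_{[X_i]w}(y)=b\,M_w(y')+M_{[X_i]w}(y').
  \]
  The second summands cancel by induction. Since $M_w(y')\in\m$, we obtain
  $a\,M_w(y)=b\,M_w(y')=a\,M_w(y')$. Dividing by $a$ proves \eqref{eq:long}.

  Now let $v$ be a linear word of length $r$ such that $M_v(y)$ is a unit. The
  words $[X_i]v$ and $[X_i^2]v$ lie in $W$ and have length $r+1$. Apply (b) and
  \eqref{eq:rec} to them, and cancel the second summands by \eqref{eq:long}.
  This gives
  \[
    a\,M_v(y)=b\,M_v(y'),\qquad a^2M_v(y)=b^2M_v(y').
  \]
  Hence $a\cdot aM_v(y)=b\cdot bM_v(y')=b\cdot aM_v(y)$. As $aM_v(y)$ is a unit,
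  $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, second part]
  Assume (iv), and let $z,z'$ be as in (v). We may replace them by their
  compressions. Words of length greater than $n$ have coefficient $0$, so
  $M_w(z)=M_w(z')$ for all $w\in W$.

  Let $z$ and $z'$ have lengths $k$ and $k'$, where we may assume $k\ge k'$. By
  \cZ, the coefficient
  \[
    M_{[X_{i_1}]\cdots[X_{i_k}]}(z)=z_1^{(i_1)}\cdots z_k^{(i_k)}
  \]
  is non-zero exactly when $(i_1,\dots,i_k)$ lies in the non-empty product set
  $\prod_j\{i:z_j^{(i)}\ne0\}$. It follows that $k'=k$, and then that $z_j$ and
  $z'_j$ are non-zero in the same coordinates, for every $j$.

  Suppose that $z\ne z'$. Let $j$ be the first index with $z_j\ne z'_j$, and
  choose $i$ such that $a=z_j^{(i)}$ and $b=z_j'^{(i)}$ differ. By the previous
  paragraph both are non-zero. Let $\phi\colon\bS\to\bT$ be given by
  Corollary~\ref{cor:units}, and apply it to all entries. The series $\phi(z)$
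  and $\phi(z')$ agree on $W$, so $\phi(z)\approx\phi(z')$. Their first $j-1$
  entries coincide, and $j-1$ applications of Lemma~\ref{lem:remove} give
  \[
    (\phi(z_j),\dots,\phi(z_k))\approx(\phi(z'_j),\dots,\phi(z'_k)).
  \]
  Lemma~\ref{lem:first} now yields $\phi(a)=\phi(b)$, contrary to the choice of
  $\phi$.
\end{proof}

\subsection{Sharpness of the weight bound}

The weight $n+1$ cannot be lowered over the tropical semiring, nor over any
other additively idempotent semiring with more than two elements.

\begin{proposition}
  \label{prop:sharp}
  Let $\bS$ have at least three elements and satisfy $1+1=1$, and let $n\ge2$.
  There are distinct one-dimensional series of length $n$, without zero entries,
  whose signatures agree on all words of weight at most $n$.
\end{proposition}
\begin{proof}
  Take distinct non-zero $e,f$ and put $b=e+f$. Then $e+b=f+b=b$, so $b\ne0$.
  Let $a\in\{e,f\}$ be different from $b$. Expanding $b^k=(a+b)^k$ shows that
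  $a^k+b^k=b^k$.

  Let $z$ have one entry $a$ and $n-1$ entries $b$. If $\len(w)<n$, then some
  summand of $M_w(z)$ equals $b^{|w|}$, and it absorbs all the others. The only
  remaining word of weight at most $n$ is the linear word of length $n$, whose
  coefficient is $ab^{n-1}$. None of these values depends on the position
  of~$a$.
\end{proof}

\section{Inverting Chen's identity}
\label{sec:chen}

By \eqref{eq:chen}, the signatures of all time series in $\bS^d$ form a monoid
$\Sigma_d(\bS)$. Faithfulness means that the signatures of single non-zero
vectors, indexed by these vectors, generate it freely. Solving \eqref{eq:chen}
for one factor requires only one of our three conditions.

\begin{theorem}
  \label{thm:chen}
  For a commutative semiring $\bS$ and any $d\ge1$, the following are
  equivalent.
  \begin{enumerate}[label=\textup{(\roman*)}]
    \item $\Sigma_d(\bS)$ embeds in a group.
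    \item $\ISS(yz)$ and $\ISS(y)$ always determine $\ISS(z)$.
    \item $\ISS(yz)$ and $\ISS(z)$ always determine $\ISS(y)$.
    \item $\bS$ satisfies \cJ.
  \end{enumerate}
\end{theorem}

\begin{example}
  Rings, semirings with the cancellation property, and bounded distributive
  lattices all satisfy \cJ. In particular the formula
  $\ISS(z)=\ISS(y)^{-1}\ISS(yz)$ holds, in a suitable group, over the tropical
  semiring and over the bottleneck semiring, although the latter is not
  faithful.
\end{example}

\begin{remark}
  The theorem concerns full signatures, and it has no analogue at a fixed
  truncation level. Over the tropical semiring let $y$ consist of $k$ copies of
  the real number $0$, and let $z$ be a single positive real number. For words
  of length at most $k$, the coefficients of $yz$ do not depend on $z$.
\end{remark}

The proof rests on a description of all coincidences of signatures over a
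strongly local semiring $\bT$. Every series in $\bT^d$ has a unique
\textbf{gap decomposition}
\[
  z=s_0u_1s_1\cdots u_rs_r,
\]
in which the $u_j$ are large vectors and the $s_j$ are possibly empty series of
small vectors. For a finite set $E$ of small vectors, define
\begin{equation}
  \label{eq:filter}
  f_i=X_i\prod_{e\in E}\bigl(X_i-e^{(i)}\bigr)\in\bT[X_1,\dots,X_d],
  \qquad i=1,\dots,d .
\end{equation}
This makes sense because $e^{(i)}\in\m$ has an additive inverse. The polynomial
$f_i$ has no constant term and vanishes on $E$, and $f_i(c)$ is a unit whenever
$c^{(i)}$ is a unit.

\begin{proposition}
  \label{prop:gaps}
  Let $\bT$ be strongly local, and let $z=s_0u_1\cdots u_rs_r$ and
  $z'=s'_0u'_1\cdots u'_{r'}s'_{r'}$ be gap decompositions. Then
  $\ISS(z)=\ISS(z')$ if and only if $r=r'$, $u_j=u'_j$ for $1\le j\le r$, and
  $\ISS(s_j)=\ISS(s'_j)$ for $0\le j\le r$.
\end{proposition}
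\begin{proof}
  $\Leftarrow$: This follows from \eqref{eq:chen}.

  $\Rightarrow$: Lemma~\ref{lem:rank} gives $r=r'$. In the definition of $M_w$
  we may replace the letters by polynomials over $\bT$ without constant term.
  The result is a fixed linear combination of signature coefficients, so it
  takes the same value at $z$ and $z'$.

  Let $E$ be the set of small entries of $z$ and $z'$. For each $j$ choose $i_j$
  such that $u_j^{(i_j)}$ is a unit, and put $h_j=f_{i_j}$. Only the summand at
  the large positions contributes to $M_{[h_1]\cdots[h_r]}$, so
  \[
    \lambda\coloneqq\prod_jh_j(u_j)=\prod_jh_j(u'_j),
  \]
  and $\lambda$ is a unit. Replacing one $h_j$ by $X_ih_j$ gives
  $\lambda u_j^{(i)}=\lambda u_j'^{(i)}$. Hence $u_j=u'_j$.

  Finally, let $w$ be any word and consider
  $[h_1]\cdots[h_j]\,w\,[h_{j+1}]\cdots[h_r]$. In a non-zero summand the
  polynomials $h_1,\dots,h_r$ occupy all $r$ large positions, so the letters of
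  $w$ fall into the $j$-th gap. This gives $\lambda M_w(s_j)=\lambda M_w(s'_j)$,
  and we divide by $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chen}]
  Clearly (i) implies (ii) and (iii). Assume (ii) or (iii), and let $a+c=b+c$
  and $ac=bc$. Part 3 of Lemma~\ref{lem:collisions}, used in the first
  coordinate, shows that the one-entry series $(a)$ and $(b)$ have the same
  signature. Hence $a=b$, which proves (iv).

  Assume (iv). By Corollary~\ref{cor:subdirect}, $\Sigma_d(\bS)$ embeds in a
  product of monoids $\Sigma_d(\bT)$ with $\bT$ strongly local. It suffices to
  embed each of these in a group.

  Let $G$ be the set of formal series $1+Y$, where $Y$ has no constant term and
  has all its coefficients in $\m$. It is a group, the inverse of $1+Y$ being
  $\sum_{k\ge0}(-Y)^k$. It contains the signature of every series of small
  vectors. Let $F$ be the free group on the set of large vectors, and define a
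  map to the free product by
  \[
    \Sigma_d(\bT)\to G*F,\qquad
    \ISS(s_0u_1s_1\cdots u_rs_r)\mapsto\ISS(s_0)\,u_1\ISS(s_1)\cdots u_r\ISS(s_r).
  \]
  It is well defined by Proposition~\ref{prop:gaps}, and it is a monoid morphism
  by \eqref{eq:chen}. An expression $g_0u_1g_1\cdots u_rg_r$ with $g_j\in G$ is
  brought into normal form by deleting the $g_j$ equal to $1$ and grouping
  adjacent $u_j$. No cancellation occurs, as all generators of $F$ appear with
  positive exponent. The normal form therefore determines $r$, the $u_j$ and the
  $g_j$. By \eqref{eq:chen}, the map is injective.
\end{proof}

\section{Multi-parameter sums signatures}
\label{sec:arrays}

Fix $D\ge1$. An \textbf{array} is a finitely supported map
$Z\colon\N_{\ge1}^D\to\bS^d$. A finite set $Q\subset\N_{\ge1}^D$ is
\textbf{packed} if, for each $l$, its projection to the $l$-th axis is an
initial interval $\{1,\dots,k_l\}$. An \textbf{embedding} of $Q$ is a product
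$\iota=\iota_1\times\dots\times\iota_D$ of strictly increasing maps
$\iota_l\colon\{1,\dots,k_l\}\to\N_{\ge1}$. Embeddings are injective and
preserve the lexicographic order. Every finite subset of $\N_{\ge1}^D$ equals
$\iota(Q)$ for a unique packed set $Q$, its \textbf{shape}, and a unique
embedding $\iota$.

The \textbf{signature} of $Z$ is the collection of sums
\begin{equation}
  \label{eq:array}
  \sum_{\iota}\prod_{q\in Q}x_q\bigl(Z_{\iota(q)}\bigr),
\end{equation}
one for each packed set $Q$ and each labelling $(x_q)_{q\in Q}$ by letters. Here
$\iota$ runs through the embeddings of $Q$. For $D=1$ this is \eqref{eq:iss},
and for $D=2$ it is the signature of \cite{DS2022}. If $Z$ has support
$\iota(Q)$, its \textbf{compression} is the array equal to $Z\circ\iota$ on $Q$
and to zero elsewhere. For $D=2$ this deletes the zero rows and columns.

\begin{theorem}
  \label{thm:arrays}
  Let $D,d\ge1$. The signature of an array $\N_{\ge1}^D\to\bS^d$ always
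  determines its compression if and only if $\bS$ satisfies \cZ, \cM{} and \cJ.
\end{theorem}
\begin{proof}
  $\Rightarrow$: Place a time series on the line $\N_{\ge1}\times\{1\}^{D-1}$.
  The sum \eqref{eq:array} vanishes unless $Q$ lies on this line, and then it is
  a coefficient \eqref{eq:iss}. So $\bS$ is faithful in dimension $d$, and
  Theorem~\ref{thm:main} applies.

  $\Leftarrow$: Let $Z$ and $Z'$ have the same signature, and let $\iota(Q)$ be
  the support of $Z$. Label each $q\in Q$ by a variable that does not vanish at
  $Z_{\iota(q)}$. Only $\iota$ contributes to \eqref{eq:array}, and the sum is
  non-zero by \cZ. Hence the support of $Z'$ contains $\iota'(Q)$ for some
  embedding $\iota'$. By symmetry the two supports have the same size, so the
  support of $Z'$ equals $\iota'(Q)$.

  Let $z$ and $z'$ list the vectors $Z_{\iota(q)}$ and $Z'_{\iota'(q)}$ in the
  lexicographic order of $q\in Q$. We must show that $z=z'$. Comparing all
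  labellings of $Q$ by variables shows that $z_j$ and $z'_j$ are non-zero in the
  same coordinates. Suppose that $j$ is the first index with $z_j\ne z'_j$. By
  Corollary~\ref{cor:units} there is a morphism $\phi$ to a strongly local
  semiring such that $\phi(z_j)$ and $\phi(z'_j)$ are distinct large vectors.

  Form the polynomials \eqref{eq:filter} from the finite set of small values of
  $\phi(Z)$ and $\phi(Z')$. As before, we may use polynomials without constant
  term as labels. Let $Q_0$ be the shape of the set of positions at which
  $\phi(Z)$ is large, and let $u_q$, $q\in Q_0$, be the values there. Label $q$
  by a polynomial $h_q\in\{f_1,\dots,f_d\}$ for which $h_q(u_q)$ is a unit. For
  $\phi(Z)$ the sum \eqref{eq:array} equals the unit $\lambda=\prod_qh_q(u_q)$.
  Hence some embedding maps $Q_0$ into the large positions of $\phi(Z')$. By
  symmetry the two sets of large positions have the same size, so both have
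  shape $Q_0$. If $u'_q$ are the large values of $\phi(Z')$, then also
  $\lambda=\prod_qh_q(u'_q)$. Multiplying one label by $X_i$ gives
  $\lambda u_q^{(i)}=\lambda u_q'^{(i)}$, so $u_q=u'_q$ for all $q$.

  Since embeddings preserve the lexicographic order, $\phi(z)$ and $\phi(z')$
  have the same subsequence of large entries. But they coincide before position
  $j$ and have distinct large entries at position $j$. This is a contradiction.
\end{proof}

\section{Conclusion}
\label{sec:concl}

The iterated-sums signature determines its input up to zeros precisely over the
semirings satisfying \cZ, \cM{} and \cJ{} (Theorems~\ref{thm:main}
and~\ref{thm:arrays}). This class is strictly larger than the class of semirings
with the cancellation property (Example~\ref{ex:twoOrders}), and some of its
members do not even embed in a product of such semirings
(Example~\ref{ex:noEmbedding}). Throughout the class, weight $n+1$ suffices for
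series of length at most $n$, and no smaller bound holds for the whole class
when $n\ge2$ (Proposition~\ref{prop:sharp}). Condition \cJ{} alone decides
whether Chen's identity can be inverted (Theorem~\ref{thm:chen}).

\subsection{Open questions}

\begin{itemize}
  \item
  Under \cJ, Corollary~\ref{cor:subdirect} and Proposition~\ref{prop:gaps}
  reduce equality of signatures to equality of large entries and to identities
  in the groups $G$, where subtraction is available.
  \begin{quote}
    \emph{Which series share a signature when \cJ{} fails?}
  \end{quote}

  \item
  The proof of Theorem~\ref{thm:arrays} uses the polynomials \eqref{eq:filter},
  and so it involves letters of high degree.
  \begin{quote}
    \emph{For $D\ge2$, does total degree $n+1$ suffice for arrays with at most
    $n$ non-zero entries, over every faithful semiring?}
  \end{quote}
\end{itemize}

\appendix

\section{Formal differences and fractions}
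\label{sec:appendix}

We give the details of the two constructions in Step~4 of the proof of
Proposition~\ref{prop:separation}.

Let $P$ be an ideal of $\bS$. Give $\bS\times P$ componentwise addition and the
product
\[
  (e,p)(f,r)=(ef+pr,\ er+pf).
\]
This is a subsemiring of the group semiring over $\bS$ of the group of order
two. Write $(e,p)\sim(e',p')$ if $e+p'+q=e'+p+q$ for some $q\in P$, which we
call a witness. The relation is reflexive, symmetric and compatible with
addition. If $q$ is a witness for $(e,p)\sim(e',p')$ and $q'$ is one for
$(e',p')\sim(e'',p'')$, then $p'+q+q'$ is a witness for $(e,p)\sim(e'',p'')$.
Moreover
\[
  f(e+p'+q)+r(e'+p+q)=f(e'+p+q)+r(e+p'+q),
\]
which says that $(f+r)q$ is a witness for $(e,p)(f,r)\sim(e',p')(f,r)$. So
$\sim$ is a congruence. The quotient is the semiring $\bS'$ of
\textbf{formal differences}, and $e-p$ denotes the class of $(e,p)$. The map
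$e\mapsto e-0$ is a morphism. For $p,p'\in P$, the elements $p-p'$ and $p'-p$
are additive inverses of each other.

Let $V\subseteq\bS'$ be multiplicatively closed with $1\in V$. The semiring
$V^{-1}\bS'$ consists of the \textbf{fractions} $e/v$ with $e\in\bS'$ and
$v\in V$, where $e/v=e'/v'$ if and only if $v''v'e=v''ve'$ for some $v''\in V$.
Sums and products are given by the usual formulas. The verification of the
axioms is the same as for rings and uses no subtraction.

\end{document}
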